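\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\OSh}{\mathrm{OShPf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sort}{\mathtt{sort}}
\newcommand{\sh}{\mathtt{sh}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\CC}{\mathbb{C}}

\title{A Short Proof of the Odd Shifted Parking Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamaker and Kim recently defined odd shifted parking functions and proved that they realize Stanley's shifted parking function symmetric function $SH_n$, both as a Frobenius character and as a sum in the $V$--basis.
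We give a short, self-contained proof of their theorem.
Cutting the content of a parking function at its first zero shows that the generating function for sorted odd shifted parking functions obeys the same recursion as the generating function for $SH_n$.
The method also counts these objects directly by shape, which addresses a problem posed by Hamaker and Kim.
\end{abstract}

\section{Introduction}
\label{s:intro}

A sequence of $n$ positive integers is a \emph{parking function} of size $n$ when, for every $k \leq n$, at least $k$ of its entries are at most $k$.
Rearranging entries defines an action of the symmetric group $\fkS_n$ on these sequences.
The Frobenius character of this action is Haiman's \emph{parking function symmetric function} $PF_n$~\cite{haiman}.

\emph{Shiftification} is the algebra endomorphism $\sh$ of the symmetric functions that doubles each odd power sum and sends each even power sum to zero.
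For $k \geq 1$ it takes $h_k$ to $2P_k$, where $P_k$ is a Schur $P$--function.
Write $V_\lambda = P_{\lambda_1}P_{\lambda_2}\cdots$.
The $V_\lambda$ for which $\lambda$ is \emph{odd}, meaning that all its parts are odd, form a basis of the image of $\sh$.

In~\cite{stanley}, Stanley defined $SH_n = \sh(PF_n)$, computed its coefficients in this basis by Lagrange inversion, and asked for objects that explain them.
Hamaker and Kim~\cite{HK} (see also~\cite{HKfpsac}) answered with the set $\OSh(n)$ of \emph{odd shifted parking functions}.
Each consists of a parking function $p$ whose shape $\lambda(p)$ is odd, a sign vector $\sigma$ and a compatible noncrossing matching $\tau$.
The span of $\OSh(n)$ is an $\fkS_n$--module, and sorting produces a smaller set $\overline{\OSh}(n)$.
We recall the definitions in Section~\ref{s:main}.
Our purpose is to give a simpler proof of their main theorem:

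\begin{theorem}[{\cite[Thm.~1.2]{HK}}]
\label{t:main}
For every $n \geq 1$, the $\fkS_n$--module $\CC[\OSh(n)]$ has Frobenius character $SH_n$, and
\begin{equation}
\label{eq:main}
SH_n = \sum_{(p,\overline{\sigma},\tau) \in \overline{\OSh}(n)} V_{\lambda(p)}.
\end{equation}
\end{theorem}

The only earlier proof we know is the one in~\cite{HK}.
It attaches lattice paths to Stanley's naive shifted parking functions and uses them to define intermediate objects called garages.
It then maps both the naive and the odd objects to garages and evaluates the fibers of the two maps in an auxiliary spanning set $\{R_\lambda\}$.

Our proof needs none of these constructions, and it uses neither Lagrange inversion nor Stanley's formula.
With $A(z) = P_1z + P_3z^3 + \cdots$, we show that the generating functions for the two sides of~\eqref{eq:main} both solve
\begin{equation}
\label{eq:key}
y^2 = 1 + 4yA(ty),
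\end{equation}
which has only one solution $y = y(t)$ with constant term $1$.
For the left side this is a rearrangement of known identities.
For the right side, the point is that signs and arcs are chosen independently on each run of consecutive values of $p$, and the choices on one run have generating function $(1-4x)^{-1/2}$.
Removing the first run then gives~\eqref{eq:key}.
The step from~\eqref{eq:main} to the Frobenius character is the same as in~\cite{HK}, and we include its proof.

\subsection*{Organization}
Section~\ref{s:background} proves the known facts we need about parking functions, $SH_n$ and exterior algebras.
Section~\ref{s:main} contains the new argument and completes the proof of Theorem~\ref{t:main}.
Section~\ref{s:final}, on which the proof does not depend, counts sorted odd shifted parking functions by shape and comments on signs and gradings.

\section{Background}
\label{s:background}

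Write $[n] = \{1,\dots,n\}$.
A partition $\lambda$ has $\ell(\lambda)$ parts, of which $m_i(\lambda)$ equal $i$.
All power series are formal, with coefficients in the algebra $\Sym$ of symmetric functions over $\mathbb{Q}$.

\subsection{Parking functions}

Let $\Pf(n)$ denote the set of parking functions of size $n$, and $\overline{\Pf}(n)$ the subset of weakly increasing, or \emph{sorted}, ones.
For $p \in \Pf(n)$, write $\sort(p)$ for its sorted rearrangement, $\supp(p)$ for its set of values and $\alpha_k(p)$ for the number of entries equal to $k$.
The nonzero $\alpha_k(p)$ are the parts of the \emph{shape} $\lambda(p)$.

A \emph{word} is a finite sequence $w$ of nonnegative integers.
Its \emph{size} is $|w| = \sum_i w_i$ and its \emph{height} is $\hgt(w) = \sum_i (w_i - 1)$.
It is a \emph{{\L}ukasiewicz word} if it has height $-1$ and all its proper prefixes have nonnegative height.
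A {\L}ukasiewicz word of size $n$ has $n+1$ letters, the last of which is $0$.
The parking condition reads $\alpha_1(p) + \dots + \alpha_k(p) \geq k$ for $k \in [n]$, so taking the \emph{content}
\begin{equation}
\label{eq:content}
p \mapsto \alpha_1(p)\,\alpha_2(p) \cdots \alpha_{n+1}(p)
\end{equation}
is a bijection from $\overline{\Pf}(n)$ to the {\L}ukasiewicz words of size $n$.
For $n = 0$, the empty parking function corresponds to the word $0$.
The following factorization is classical; see~\cite{raney} or~\cite[\S5.3]{EC2}.

\begin{lemma}
\label{l:factor}
Let $u$ be a word whose proper prefixes have nonnegative height, and let $r = \hgt(u) + 1$.
Then $(w^1,\dots,w^r) \mapsto u\,w^1 \cdots w^r$ is a bijection from $r$--tuples of {\L}ukasiewicz words to {\L}ukasiewicz words beginning with $u$.
\end{lemma}

\begin{proof}
Each letter lowers the height by at most $1$.
Hence $r \geq 0$, and if $uv$ is {\L}ukasiewicz then the running height, which is $r-1$ after $u$, visits each of $r-2,\dots,0,-1$ as $v$ is read.
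Cutting at the first visit to each of these levels splits $v$ into $r$ {\L}ukasiewicz words.
Conversely, in $u\,w^1 \cdots w^r$ the first visit to level $r-1-i$ after $u$ occurs at the end of $w^i$.
So this word is {\L}ukasiewicz, and cutting recovers the $w^i$.
\end{proof}

\subsection{Symmetric functions}

We use the following standard facts from~\cite[\S I.2]{macdonald}.
With $\mathsf{p}_k$ the $k$th power sum, the series $H(z) = \sum_k h_kz^k$ and $E(z) = \sum_k e_kz^k$ satisfy $H(z) = \exp\sum_{k \geq 1} \mathsf{p}_kz^k/k$ and $E(-z)H(z) = 1$.
Therefore
\[
K(z) := 1 + 2\sum_{k \geq 1} P_kz^k = \sh\, H(z) = H(z)/H(-z) = E(z)H(z).
\]
Adding and subtracting the identities $E(z)H(z) = K(z)$ and $E(-z)H(z) = 1$ gives
\begin{equation}
\label{eq:parity}
P_k = \sum_{j \text{ even}} e_jh_{k-j} = \sum_{j \text{ odd}} e_jh_{k-j} \qquad (k \geq 1).
\end{equation}
Since $K(z)K(-z) = 1$, multiplying $K(z) - K(-z) = 4A(z)$ by $K(z)$ gives
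\begin{equation}
\label{eq:K}
K(z)^2 = 1 + 4K(z)A(z).
\end{equation}

Every $\fkS_n$--orbit in $\Pf(n)$ contains one sorted $p$, whose stabilizer is a Young subgroup of type $\lambda(p)$.
Thus $PF_n = \sum_{p \in \overline{\Pf}(n)} h_{\lambda(p)}$.
The next statement combines Lemmas~2.3 and~3.1 of~\cite{stanley}.
For the approach to $PF_n$ through {\L}ukasiewicz words, see for instance~\cite{NT}.

\begin{proposition}
\label{p:f}
The series $f = 1 + \sum_{n \geq 1} SH_nt^n$ satisfies~\eqref{eq:key}.
\end{proposition}

\begin{proof}
By~\eqref{eq:content}, $f$ is the sum of $t^{|w|}\prod_i \sh(h_{w_i})$ over all {\L}ukasiewicz words $w$.
Lemma~\ref{l:factor}, with $u$ the first letter $k$ of $w$, gives $f = \sum_{k \geq 0} \sh(h_k)\,t^kf^k = K(tf)$.
Now put $z = tf$ in~\eqref{eq:K}.
\end{proof}

\subsection{Frobenius characters}
\label{ss:frob}

The trivial and sign representations of $\fkS_k$ have Frobenius characters $h_k$ and $e_k$, and inducing an outer tensor product from a Young subgroup multiplies Frobenius characters~\cite[\S I.7]{macdonald}.

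Let $\fkS_n$ permute the standard basis $v_1,\dots,v_n$ of $\CC^n$.
Following~\cite{HK}, identify a pair $(p,\sigma) \in \Pf(n) \times \{\pm1\}^n$ with the vector
\[
p \otimes (v_{i_1} \wedge \dots \wedge v_{i_j}) \in \CC[\Pf(n)] \otimes \textstyle\bigwedge(\CC^n),
\]
where $i_1 < \dots < i_j$ are the positions of $-1$ in $\sigma$.
A permutation then rearranges $p$ and $\sigma$ together and multiplies by the sign needed to reorder the wedge product.
It changes neither $\sort(p)$ nor the function
\[
\overline{\sigma} : \supp(p) \to \{\pm1\}, \qquad \overline{\sigma}_k = \prod_{i \,:\, p_i = k} \sigma_i.
\]
The following lemma and its proof are due to Hamaker and Kim~\cite[Obs.~2.4 and Lem.~2.6]{HK}.

\begin{lemma}
\label{l:module}
Fix $p \in \overline{\Pf}(n)$ and $\varepsilon : \supp(p) \to \{\pm1\}$.
The pairs $(p',\sigma)$ with $\sort(p') = p$ and $\overline{\sigma} = \varepsilon$ span an $\fkS_n$--module $N(p,\varepsilon)$ with Frobenius character $V_{\lambda(p)}$.
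\end{lemma}

\begin{proof}
Split $N(p,\varepsilon)$ as a direct sum according to $p'$.
Since $\fkS_n$ permutes the summands transitively, $N(p,\varepsilon)$ is induced from the summand with $p' = p$, whose stabilizer is $\prod_{k \in \supp(p)} \fkS_{\alpha_k(p)}$.
That summand is an outer tensor product whose factor indexed by $k$ is the even part of $\bigwedge(\CC^{\alpha_k(p)})$ if $\varepsilon_k = 1$, and the odd part if $\varepsilon_k = -1$.
Now $\bigwedge^j(\CC^a)$ is induced from the representation $\mathrm{sign} \otimes \mathrm{trivial}$ of $\fkS_j \times \fkS_{a-j}$, so it has Frobenius character $e_jh_{a-j}$.
By~\eqref{eq:parity}, the factor indexed by $k$ has Frobenius character $P_{\alpha_k(p)}$ in either case.
The product of these is $V_{\lambda(p)}$.
\end{proof}

\section{Main results}
\label{s:main}

The conditions that Hamaker and Kim impose on signs and arcs involve $p$ only through the set $\supp(p)$.
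We first count the ways to satisfy them on a fixed set, and then sum over $p$.

\subsection{Decorations}

\begin{definition}
\label{d:decoration}
Let $S$ be a finite set of positive integers.
A \emph{decoration} of $S$ consists of signs $\varepsilon : S \to \{\pm1\}$ and a noncrossing partial matching $\tau$ of $S$, with arcs written $(a,b)$ for $a < b$, such that:
\begin{enumerate}
\item the two endpoints of an arc have opposite signs;
\item every integer between the endpoints of an arc lies in $S$;
\item when one arc is nested inside another, their left endpoints have the same sign.
\end{enumerate}
Let $d(S)$ be the number of decorations of $S$, let $d_m = d([m])$ and let $D(x) = \sum_{m \geq 0} d_mx^m$.
\end{definition}

A \emph{run} of $S$ is a maximal subset of consecutive integers.
Condition 2 says that each arc stays within a run, and arcs in different runs can neither cross nor nest.
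Hence
\begin{equation}
\label{eq:runs}
d(S) = \prod_{I \text{ a run of } S} d_{|I|}.
\end{equation}

\begin{lemma}
\label{l:D}
We have $D(x)^2 = 1 + 4xD(x)^2$.
\end{lemma}

\begin{proof}
Let $M(x)$ be the generating function for decorations of $[m]$, $m \geq 0$, in which all left endpoints have sign $+1$.
Negating every sign shows that $M$ also counts those in which all left endpoints have sign $-1$.

Consider the point $1$ in a decoration of $[m]$ with $m \geq 1$.
If it is unmatched, it has either sign and the remaining points carry an arbitrary decoration.
If it is matched to $b$, then $\varepsilon_b = -\varepsilon_1$, the points under this arc carry a decoration whose left endpoints all have sign $\varepsilon_1$, and the points after $b$ carry an arbitrary decoration.
The same cases apply to $M$, except that a matched point $1$ must have sign $+1$ and the final decoration is again one counted by $M$.
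Thus
\[
D = 1 + 2xD + 2x^2MD \qquad \text{and} \qquad M = 1 + 2xM + x^2M^2.
\]
Using these equations in turn,
\[
D^{-2} = (1 - 2x - 2x^2M)^2 = (1-2x)^2 - 4x^2(M - 2xM - x^2M^2) = (1-2x)^2 - 4x^2 = 1 - 4x. \qedhere
\]
\end{proof}

Equivalently, $d_m = \binom{2m}{m}$.
The proof above is the usual first-return decomposition of bicolored grand Motzkin paths (see e.g.~\cite[\S2.1]{elizalde}), carried out on arcs.

\subsection{Odd shifted parking functions}

In the language of decorations, the objects of~\cite[Def.~3.10]{HK} are as follows.

\begin{definition}
\label{d:odd}
The set $\OSh(n)$ of \emph{odd shifted parking functions} consists of the triples $(p,\sigma,\tau)$ in which $p \in \Pf(n)$ has odd shape, $\sigma \in \{\pm1\}^n$ and $(\overline{\sigma},\tau)$ is a decoration of $\supp(p)$.
The group $\fkS_n$ acts on $\CC[\OSh(n)]$ by fixing $\tau$ and acting on $(p,\sigma)$ as in Section~\ref{ss:frob}.
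The \emph{sort} of $(p,\sigma,\tau)$ is $(\sort(p),\overline{\sigma},\tau)$, and $\overline{\OSh}(n)$ is the set of all sorts.
\end{definition}

Every function $\supp(p) \to \{\pm1\}$ equals $\overline{\sigma}$ for some $\sigma$.
So an element of $\overline{\OSh}(n)$ is just a sorted parking function of odd shape together with a decoration of its support.

\begin{proposition}
\label{p:g}
The series
\[
g = 1 + \sum_{n \geq 1} t^n \sum_{(p,\overline{\sigma},\tau) \in \overline{\OSh}(n)} V_{\lambda(p)}
\]
satisfies~\eqref{eq:key}.
\end{proposition}

\begin{proof}
Call a word \emph{odd} if its nonzero letters are odd, and set
\[
\wt(w) = d(\{i : w_i > 0\}) \prod_{i \,:\, w_i > 0} P_{w_i}t^{w_i}.
\]
By~\eqref{eq:content}, $g$ is the total weight of the odd {\L}ukasiewicz words.
By~\eqref{eq:runs}, $\wt(uv) = \wt(u)\wt(v)$ whenever $u$ ends in $0$.

Cut an odd {\L}ukasiewicz word after its first zero.
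The resulting prefix is $u = a_1 \cdots a_m0$ with $m \geq 0$ and every $a_i$ odd.
Since $a_i \geq 1$, Lemma~\ref{l:factor} applies to every word $u$ of this form, with $r = \sum_i (a_i - 1)$.
Each factor of $u\,w^1 \cdots w^r$ ends in $0$, so the odd {\L}ukasiewicz words beginning with $u$ have total weight $\wt(u)\,g^r$.
Summing over $u$,
\[
g = \sum_{m \geq 0} d_m \Bigl(\,\sum_{a \text{ odd}} P_a\,t^ag^{a-1}\Bigr)^m = D\bigl(A(tg)/g\bigr).
\]
The series $A(tg)/g$ has no constant term, so we may substitute it for $x$ in Lemma~\ref{l:D}.
This gives $g^2 = 1 + 4gA(tg)$.
\end{proof}

\begin{example}
The sorted parking function $p = (1,1,1,2,4,5,7)$ has content $31011010$.
Here $u = 310$ and $r = 2$, and the remaining factors are $w^1 = 110$ and $w^2 = 10$.
The runs of $\supp(p)$ are $\{1,2\}$, $\{4,5\}$ and $\{7\}$, so $\supp(p)$ has $6 \cdot 6 \cdot 2$ decorations.
The contribution of $p$ to $g$ is
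\[
\wt(310)\,\wt(110)\,\wt(10) = (6P_3P_1t^4)(6P_1^2t^2)(2P_1t) = 72\,V_{3,1,1,1,1}\,t^7.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $y = 1 + y_1t + y_2t^2 + \cdots$ satisfies~\eqref{eq:key}, and let $n \geq 1$.
The coefficient of $t^n$ on the left is $2y_n + \sum_{0<i<n} y_iy_{n-i}$.
The coefficient on the right depends only on $y_1,\dots,y_{n-1}$, because $A$ has no constant term.
So $y$ is unique, and Propositions~\ref{p:f} and~\ref{p:g} give $f = g$.
This is~\eqref{eq:main}.

Grouping basis vectors by their sort writes $\CC[\OSh(n)]$ as a direct sum with one copy of $N(p,\overline{\sigma})$ for each $(p,\overline{\sigma},\tau) \in \overline{\OSh}(n)$.
By Lemma~\ref{l:module} and~\eqref{eq:main}, its Frobenius character is $SH_n$.
\end{proof}

\section{Problems and Extensions}
\label{s:final}

\subsection{Enumerative aspects}

Problem~4.1 of~\cite{HK} asks for a direct argument that the sorted odd shifted parking functions of a given shape are counted by Stanley's coefficients, called there the \emph{odd Kreweras numbers}.
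We obtain one by cutting the content after every zero.
We need the cycle lemma~\cite{DM,raney}: if $r$ integers, each at least $-1$, have sum $-1$, then exactly one of their $r$ cyclic shifts has all proper partial sums nonnegative.

\begin{proposition}
\label{p:count}
Let $\lambda \vdash n$ be odd with $\ell = \ell(\lambda) \geq 1$.
The number of elements of $\overline{\OSh}(n)$ of shape $\lambda$ is
\[
\frac{2^\ell}{m_1(\lambda)!\,m_3(\lambda)!\cdots}\ \prod_{j=1}^{\ell-1} (n - \ell + 1 + 2j).
\]
\end{proposition}

\begin{proof}
A \emph{block} is a word $a_1 \cdots a_m0$, with $m \geq 0$ and every $a_i$ odd, together with a decoration of $[m]$.
The content of a parking function of shape $\lambda$ has $r = n - \ell + 1$ zeros.
We are therefore counting sequences of $r$ blocks whose nonzero letters are a rearrangement of $\lambda$ and whose concatenation is {\L}ukasiewicz.

Ignore the last condition.
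Then the order of the nonzero letters can be chosen independently of the lengths and decorations of the blocks.
Since $D(x)^r = (1-4x)^{-r/2}$, the number of sequences is
\[
\frac{\ell!}{\prod_i m_i(\lambda)!}\,[x^\ell]D(x)^r = \frac{2^\ell}{\prod_i m_i(\lambda)!}\ r(r+2)\cdots(r+2\ell-2).
\]
The heights of the blocks are at least $-1$ and have sum $-1$.
The running height drops only at the last letter of a block, so the concatenation is {\L}ukasiewicz exactly when the proper partial sums of the block heights are nonnegative.
By the cycle lemma, restoring this condition divides the count by $r$.
\end{proof}

This count uses no symmetric functions.
Together with Theorem~\ref{t:main}, it reproves Stanley's formula~\cite[Thm.~3.4]{stanley}.
For example, the contents of shape $(3,1)$ are $31000$, $13000$, $30100$ and $30010$.
They carry $6 + 6 + 4 + 4 = 20$ decorations, in agreement with $SH_4 = 70V_{1,1,1,1} + 20V_{3,1}$.

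\subsection{Algebraic aspects}

The signs that the action inherits from the exterior algebra are necessary in Theorem~\ref{t:main}.
Without them, a transposition in $\fkS_3$ would have positive trace on $\CC[\OSh(3)]$, since it fixes $((1,1,1),(1,1,1),\varnothing)$.
However, $\mathsf{p}_2\mathsf{p}_1$ does not occur in $SH_3$.

One may also ask whether~\eqref{eq:main} can be graded by $\area(p) = \sum_i (i - p_i)$.
Such a refinement is stated, separately from the main theorem, in~\cite[Prop.~4.7]{HK}, but it cannot hold in that form.
The only sorted parking function of size $4$ and area $6$ is $(1,1,1,1)$, so
\[
[q^6]\ \sh\Bigl(\,\sum_{p \in \overline{\Pf}(4)} q^{\area(p)}h_{\lambda(p)}\Bigr) = 2P_4 = 4V_{3,1} - 2V_{1,1,1,1},
\]
where the last equality follows from the coefficients of $z^2$ and $z^4$ in~\eqref{eq:K}.
The $V_\lambda$ with $\lambda$ odd are linearly independent, so no statistic on $\overline{\OSh}(4)$ can produce this negative coefficient.
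Theorem~\ref{t:main} is unaffected.

\end{document}
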